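\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\title{Polynomial invariants of non-classical restricted simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gtm}{\mathfrak{m}}
\newcommand{\gth}{\mathfrak{h}}
\newcommand{\gtt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CSp}{\operatorname{CSp}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\d}{\partial}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\begin{abstract}
Let $L$ be a non-classical restricted simple Lie algebra over an algebraically closed field of characteristic $p>3$. We prove that the polynomial semi-invariants of $\Aut(L)$ on $L$ form a polynomial ring, and we construct its generators. This determines the ring of invariants in the two cases where it was unknown, the contact algebras and the Melikyan algebra. In both cases it is a toric ring which is not polynomial, and Chevalley's restriction theorem fails.
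\end{abstract}

\maketitle

\section*{Introduction}

For a complex simple Lie algebra, the invariants of the adjoint group form a polynomial ring, and restriction to a Cartan subalgebra identifies them with the invariants of the Weyl group. We study the corresponding problem in characteristic $p>3$. Apart from the classical ones, the restricted simple Lie algebras are
\[
W_n\ (n\geq1),\quad S_n^{(1)}\ (n\geq 3),\quad H_{2r}^{(2)}\ (r\geq1),\quad K_{2r+1}^{(1)}\ (r\geq 1),
\]
and, for $p=5$, the Melikyan algebra $\cM$ of dimension $125$ \cite[Corollary 1.3]{PS}. Let $L$ be one of these and let $G=\Aut(L)$. The problem is to describe $\FF[L]^G$. Since $G$ is not reductive, even finite generation is not automatic.

Premet \cite{P1} solved the problem for $W_n$: restriction to a suitable torus identifies $\FF[L]^G$ with the ring of invariants of $\GL_n(\FF_p)$, which is polynomial. Skryabin \cite{Sk2} treated the Poisson algebras. Bois, Farnsteiner and Shu \cite{BFS} proved a restriction theorem in types $W$, $S$ and $H$ for functions on the closure of the set of semisimple elements. The full analogue of Premet's theorem was then obtained by Wei, Chang and Lu \cite{WCL} in type $S$, and by Wei \cite{Wei} in type $H$. These results use a generic torus, that is, one whose orbit is dense among the tori of maximal dimension. The contact algebras have no such torus \cite{BFS}. To our knowledge, neither their invariants nor those of $\cM$ have been determined.

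We settle these two cases. The answer becomes uniform over all five types when one considers the algebra $\cA(L)\subseteq\FF[L]$ spanned by the semi-invariants of $G$.

\begin{thm}
For every non-classical restricted simple Lie algebra $L$, the algebra $\cA(L)$ is freely generated by homogeneous semi-invariants. Their number is as follows, where $\varepsilon=1$ if $p$ divides $r+2$ and $\varepsilon=0$ otherwise:
\[
\begin{array}{c|c|c|c|c}
W_n & S_n^{(1)} & H_{2r}^{(2)} & K_{2r+1}^{(1)} & \cM\\ \hline
n+1 & (n-1)(p-1) & p^r-2 & p^r+r+1-\varepsilon & 6
\end{array}
\]
The ring $\FF[L]^G$ is generated by finitely many monomials in these semi-invariants. It is a polynomial ring if and only if $L$ has type $W$, $S$ or $H$. Its Krull dimension is $p^r+r-\varepsilon$ for $K_{2r+1}^{(1)}$, and $5$ for $\cM$.
\end{thm}

Minimal generators of $\FF[L]^G$ are listed in Theorem \ref{invariants}. For the contact algebras we also determine the polynomial functions annihilated by the adjoint action of $L$ itself (Corollary \ref{infinitesimal}).

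The proof uses slices through a nilpotent element, in the manner of Kostant \cite{Ko}. The nilpotent element is Premet's \cite{P1}, and a slice can be read off from its centraliser. The idea of obtaining invariants by expanding a $p$-power of an element in terms of the lower ones is Skryabin's \cite{Sk2}. The cases $W$ and $H$ of the theorem are close to \cite{P1} and \cite{Sk2}, and are included for completeness. The new cases are $K$, $\cM$, and the semi-invariants in type $S$.

Section \ref{prelim} gives a criterion for an algebra of semi-invariants to be polynomial, followed by some facts on truncated polynomial rings. In Section \ref{main} we verify the criterion type by type and then deduce the invariants.

The ground field $\FF$ is algebraically closed, of characteristic $p>3$. Algebraic groups are reduced.

\section{Preliminaries}\label{prelim}

\subsection{A criterion for polynomiality}

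\subsubsection{}\label{slice}
Let $G$ be a connected algebraic group whose character group is infinite cyclic, with generator $\chi$. Let $V$ be a finite-dimensional rational $G$-module. A function $F\in\FF[V]$ is a \emph{semi-invariant of character $\chi^j$} if $F(gv)=\chi(g)^jF(v)$ for all $g$ and $v$. We write $\cA(V)$ for the span of the semi-invariants.

A \emph{slice} is an affine subspace $\cS=e+N$ of $V$, together with a cocharacter $\lambda$ of $G$, such that:
\begin{itemize}
\item $\lambda(t)e=t^{-1}e$;
\item $N$ is spanned by eigenvectors of $\lambda$ of weights $\geq0$;
\item $V=\Lie(G)e+N$.
\end{itemize}
The action $t*v=t\lambda(t)v$ of $\FF^\times$ fixes $e$ and has positive weights on $N$. It therefore grades the polynomial ring $\FF[\cS]$, with generators in positive degrees. We call the resulting degree the \emph{slice degree}.

\begin{lemma}\leavevmode
\begin{enumerate}
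\item A semi-invariant which vanishes on $\cS$ is zero.
\item If $F$ is a homogeneous semi-invariant of degree $d$ and character $\chi^j$, then $F|_\cS$ is homogeneous of slice degree $d+j\langle\chi,\lambda\rangle$. In particular, $F|_\cS$ is constant if $F(e)\neq0$.
\item Let $m=\dim N$, and let $F_1,\ldots,F_m$ be homogeneous semi-invariants vanishing at $e$. If their differentials at $e$ are linearly independent on $N$, then their restrictions freely generate $\FF[\cS]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action map $G\times\cS\to V$ has surjective differential at $(1,e)$, so it is dominant. This gives (1). Assertion (2) follows by evaluating $F(t*v)$. In (3), the restrictions are homogeneous and give a basis of the ideal of $e$ modulo its square. They generate $\FF[\cS]$ by the graded Nakayama lemma, and their number is $\dim\cS$.
\end{proof}

\subsubsection{}\label{hypersurfaces}
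Each of our slices will satisfy one of two further conditions.
\begin{itemize}
\item[(A)] There is a cocharacter $\nu$ of $G$ which fixes $e$ and stabilises $N$, with $\chi\circ\nu$ non-trivial.
\item[(B)] There is a homogeneous semi-invariant $\delta$ of character $\chi^k$, $k\geq1$, with $\delta(e)=1$. Moreover, some $\sigma\in G$ fixes $e$, stabilises $N$, and has $\chi(\sigma)$ of order $k$.
\end{itemize}
When $k=1$ one can take $\sigma=1$.

\begin{lemma}
Let $F$ be a homogeneous semi-invariant with $F(e)\neq0$, and let $X\subseteq V$ be a closed $G$-stable cone not containing $e$.
\begin{enumerate}
\item Under {\rm(A)}, $F$ is constant and $X$ has no component of codimension $1$.
\item Under {\rm(B)}, $F^k$ is a scalar multiple of $\delta^j$ for some $j\geq0$, and $\delta$ vanishes on every component of $X$ of codimension $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi^j$ be the character of $F$. By Lemma \ref{slice}, $F$ is constant on $\cS$. Under (A) we have $j=0$, because $\nu$ fixes $e$. Then $F-F(e)$ is an invariant vanishing on $\cS$, so it is zero. Under (B), the invariant rational function $F^k/\delta^j$ is constant on $\cS$, hence constant. Comparing degrees shows that $j\geq0$.

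A component of $X$ of codimension $1$ is a $G$-stable cone. Its equation is thus a homogeneous semi-invariant, non-zero at $e$. The statements on $X$ follow.
\end{proof}

\subsubsection{}\label{criterion}
\begin{prop}
Let $F_1,\ldots,F_m$ be semi-invariants whose restrictions freely generate $\FF[\cS]$.
\begin{enumerate}
\item Under {\rm(A)}, the algebra $\cA(V)$ is freely generated by $F_1,\ldots,F_m$.
\item Under {\rm(B)}, assume that the $F_i$ are algebraically independent as functions on $\{\delta=0\}$. Then $\cA(V)$ is freely generated by $\delta,F_1,\ldots,F_m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a semi-invariant of character $\chi^j$. On $\cS$ we can write $F=\sum_a\gamma_aF_1^{a_1}\cdots F_m^{a_m}$, with unique scalars $\gamma_a$. Let $\chi^{j_a}$ be the character of the monomial indexed by $a$. Letting $\nu$ or $\sigma$ act on this identity, we see that $\gamma_a\neq0$ implies $j_a=j$ under (A), and $j_a\equiv j\pmod k$ under (B).

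Under (A), Lemma \ref{slice}(1) shows that the identity holds on $V$. This proves (1). Under (B) we have $\delta=1$ on $\cS$, and the same lemma gives
\[
F=\sum_a\gamma_a\,\delta^{(j-j_a)/k}F_1^{a_1}\cdots F_m^{a_m}.
\]
Suppose that the least exponent of $\delta$ which occurs is negative. Clearing the denominator and restricting to $\{\delta=0\}$ then gives a non-trivial relation between the $F_i$, contrary to the hypothesis. So $F\in\FF[\delta,F_1,\ldots,F_m]$. Likewise, a relation between $\delta$ and the $F_i$, divided by the lowest power of $\delta$ in it, would restrict to a relation between the $F_i$ on $\{\delta=0\}$.
\end{proof}

\subsection{Truncated polynomial rings}

\subsubsection{}\label{regular}
Let $B_n=\FF[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$ and $W_n=\Der B_n$. We write $\gtm$ for the maximal ideal of the local algebra under consideration, and $o$ for its augmentation. Multi-indices $a\in\ZZ^n$ satisfy $0\leq a\leq\tau=(p-1,\ldots,p-1)$, and $|a|=\sum a_i$. Following \cite{P1}, put
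\[
e=\d_1+x_1^{p-1}\d_2+\cdots+x_1^{p-1}\cdots x_{n-1}^{p-1}\d_n,\qquad e_i=e^{p^{i-1}}.
\]
Give $x_i$ the weight $p^{i-1}$. There is exactly one monomial of each weight $0,\ldots,p^n-1$, and $e$ sends the monomial of weight $w>0$ to a non-zero multiple of the monomial of weight $w-1$. Hence
\begin{equation}\label{jordan}
e^{p^n}=0,\qquad \ker e=\FF,\qquad B_n=e(B_n)\oplus\FF x^\tau,\qquad e^{p^n-1}(x^\tau)\in\FF^\times.
\end{equation}
For $i\leq n$, the derivation $e_i$ has weight $-p^{i-1}$, and $e_i(x_i)\in\FF^\times$. So $e_i$ is a non-zero multiple of $\d_i$ modulo $\gtm W_n$, and $e_1,\ldots,e_n$ form a basis of $W_n$ over $B_n$. Also $\div e_i=0$, since this function has negative weight.

\subsubsection{}\label{poisson}
For $v\in\FF^n$ we consider the Poisson algebra
\[
P=B_n[\xi_1,\ldots,\xi_n]/(\xi_i^p-v_i^p),\qquad
\{f,g\}=\sum_i\Big(\frac{\d f}{\d\xi_i}\frac{\d g}{\d x_i}-\frac{\d f}{\d x_i}\frac{\d g}{\d\xi_i}\Big).
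\]
As an associative algebra, $P\simeq B_{2n}$. We call elements of $P$ \emph{independent} if they are linearly independent modulo $\FF+\gtm^2$.

\begin{lemma}
Let $f_1,\ldots,f_n\in P$ be independent, with $\{f_i,f_j\}=0$ for all $i,j$. Then the monomials $f^a=f_1^{a_1}\cdots f_n^{a_n}$ form a basis of their common centraliser in $P$.
\end{lemma}

\begin{proof}
The $f_i-o(f_i)$ are part of a system of truncated polynomial generators of $P$. So the $p^n$ monomials $f^a$ are linearly independent, and they lie in the centraliser. The constant terms of the $n$ derivations $\{f_i,\cdot\}$ are linearly independent, so their common kernel has dimension $p^n$. This kernel contains the lowest homogeneous term of every element of the centraliser. Hence the centraliser has dimension at most $p^n$.
\end{proof}

\subsubsection{}\label{embedding}
We embed $W_n$ in $P$ by $\sum a_i\d_i\mapsto\sum a_i\xi_i$. For $D,E\in W_n$ and $f\in B_n$, we then have $\{D,E\}=[D,E]$ and $\{D,f\}=D(f)$. The embedding respects $p$-th powers of derivations, since $B_n$ and $W_n$ generate $P$.

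The elements $x_1,\ldots,x_n,e_1,\ldots,e_n$ generate $P$. Hence the $e_i$ are independent, and $P=\bigoplus_aB_n\,e^a$, where $e^a=e_1^{a_1}\cdots e_n^{a_n}$. The operator $\ad e=\{e,\cdot\}$ acts on the coefficients in this decomposition, and $x^\tau e^a$ is a non-zero multiple of $x^\tau\xi^a$. Thus \eqref{jordan} gives
\begin{equation}\label{top}
P=\{e,P\}\oplus\bigoplus_a\FF x^\tau\xi^a,\qquad(\ad e)^{p^n-1}(x^\tau\xi^a)\in\FF^\times e^a,
\end{equation}
and $(\ad e)^{p^n-1}$ annihilates $\{e,P\}$.

\subsection{Automorphisms and $p$-th powers}

\subsubsection{}\label{groups}
From now on $L$ is one of the simple algebras of the introduction, and $G=\Aut(L)$. We use the following known description of $G$. For the Cartan types, see \cite{Wi}, \cite[Section 7.3]{St} and \cite{BFS}; for $\cM$, see \cite{Sk1,KM}.

In type $W$, the group $G$ is the automorphism group of the truncated polynomial ring, acting by conjugation. In types $S$ and $H$ it is the subgroup which multiplies the volume form, or the symplectic form, by a scalar. In type $K$ it is the subgroup which multiplies the contact form by a unit. In each case $\Lie(G)$ consists of the derivations which vanish at the origin and satisfy the corresponding infinitesimal condition. For $L=\cM$, the group $G$ preserves the standard filtration, and $\Lie(G)=\ad L_{\geq0}$.

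The group $G$ is the semidirect product of a connected unipotent normal subgroup and a reductive group $G_0$. Here $G_0=\GL_n$ for $W_n$ and $S_n^{(1)}$, $G_0=\CSp_{2r}$ in types $H$ and $K$, and $G_0=\GL(L_{-1})\simeq\GL_2$ for $\cM$. So $G$ is connected, and its character group is generated by the determinant or by the similitude factor.

\subsubsection{}
For $f\in L$ we write $f_i=f^{[p]^{i-1}}$, so that $f_1=f$. The map $f\mapsto f_i$ is polynomial, homogeneous of degree $p^{i-1}$, and $G$-equivariant. By Jacobson's formula, its differential at $f$ is
\begin{equation}\label{differential}
y\longmapsto(\ad f)^{p^{i-1}-1}(y).
\end{equation}

\section{Semi-invariants and invariants}\label{main}

\subsection{Type $W$}

\subsubsection{}
Let $L=W_n$. By \cite[Theorem 1]{P1}, the characteristic polynomial of $D\in L$ on $B_n$ is $X^{p^n}+\sum_{i=1}^n\psi_i(D)X^{p^{i-1}}$, where the $\psi_i$ are homogeneous invariants. Let $\chi$ be the determinant of $G$ on $L/L_{\geq0}$. Let $\delta(D)$ be the determinant of the images of $D_1,\ldots,D_n$ in this space, normalised by $\delta(e)=1$. It is a semi-invariant of character $\chi$.

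\begin{thm}
The algebra $\cA(W_n)$ is freely generated by $\delta,\psi_1,\ldots,\psi_n$.
\end{thm}

\begin{proof}
The $e_i$ commute with $e$ and span $L$ modulo $L_{\geq0}$. Hence $\Lie(G)e=[L,e]$. By \eqref{jordan}, this space has the complement $N=\sum_i\FF x^\tau e_i$. The weights of \ref{regular} define a cocharacter $\lambda$ for which $e+N$ is a slice, and (B) holds with $k=1$.

We have $\psi_i(e)=0$. Differentiating $D_{n+1}+\sum\psi_i(D)D_i=0$ at $e$, and using \eqref{jordan} and \eqref{differential}, we find that $d_e\psi_i(x^\tau e_j)\neq0$ exactly when $i=j$. On the torus of elements $\sum a_ix_i\d_i$, the function $\delta$ vanishes. The $\psi_i$ are algebraically independent there, because the $a_i$ are roots of the characteristic polynomial. Now apply Lemma \ref{slice}(3) and Proposition \ref{criterion}.
\end{proof}

\subsection{Type $S$}

\subsubsection{}\label{sliceS}
Let $L=S_{n+1}^{(1)}$ with $n\geq2$. We name the variables $x_1,\ldots,x_n,z$, and write $\omega$ for the volume form. The algebra $S_{n+1}$ of divergence-free derivations contains $L$ as an ideal of codimension $n+1$. For every $f\in B_{n+1}$ and $i\leq n$, the derivation $\d_z(f)\d_i-\d_i(f)\d_z$ belongs to $L$. In particular, $L$ contains the element $e$ of $W_n$, as well as
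\[
y_{ij}=(j+1)x^\tau z^j\d_i-\d_i(x^\tau)z^{j+1}\d_z\qquad(1\leq i\leq n,\ 0\leq j\leq p-2).
\]
By \ref{regular},
\begin{equation}\label{topS}
(\ad e)^{p^n-1}(y_{ij})\in\FF^\times z^je_i .
\end{equation}
Since $(\ad e)^{p^n}=0$, the $y_{ij}$ are linearly independent modulo $[S_{n+1},e]$.

The centraliser of $e$ in $W_{n+1}$ consists of the derivations $\sum a_i(z)e_i+b(z)\d_z$. Such a derivation is divergence-free exactly when $b$ is constant. So the centraliser of $e$ in $S_{n+1}$ has dimension $np+1$, and it contains elements with any prescribed constant term. It follows that $\Lie(G)e$ contains $[S_{n+1},e]$, and that the latter space has codimension $np+1-(n+1)=n(p-1)$ in $L$. Hence $L=\Lie(G)e+N$, where $N$ is the span of the $y_{ij}$.

Let $\lambda$ give $x_i$ the weight $p^{i-1}$ and $z$ the weight $0$. Then $y_{ij}$ has weight $p^n-1-p^{i-1}$, so $e+N$ is a slice. The cocharacter which rescales $z$ shows that (A) holds.

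\subsubsection{}
Let $D\in L$. The derivations $D_i$ commute and preserve $\omega$. By Cartan's formula, the contraction of $\omega$ with any number of them is closed. In particular
\[
\theta=\omega(D_1,\ldots,D_n,\,\cdot\,)
\]
is a closed $1$-form, and $\theta(D_{n+1})$ is a constant.

This constant is zero, by a count of centraliser dimensions taken from \cite[proof of Theorem 2.2.3]{Bo}. Indeed, otherwise $D_1,\ldots,D_{n+1}$ would be a basis of $W_{n+1}$ over $B_{n+1}$. The centraliser of $D$ in $W_{n+1}$ would then be their linear span, of dimension $n+1$. But $\ad D$ maps the algebra of derivations of constant divergence into $L$, which has codimension $n+2$ in it.

Let $U$ be the set of $D\in L$ such that the constant terms of $D_1,\ldots,D_n$ are linearly independent. It is an open $G$-stable cone containing $e$. For $D\in U$, the kernel of $\theta$ is the free $B_{n+1}$-module on $D_1,\ldots,D_n$. Hence
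\begin{equation}\label{relationS}
D_{n+1}=\sum_{i=1}^n\varphi_iD_i
\end{equation}
with unique $\varphi_i\in B_{n+1}$. Taking brackets with $D_j$ gives $D_j(\varphi_i)=0$.

By Euler's formula, there is an element $\zeta\in\gtm$, unique modulo $\gtm^p$, such that $d\zeta-\theta$ has its coefficients in $\gtm^{p-1}$. The linear term of $\zeta$ is non-zero, and $D_j(\zeta)\in\gtm^{p-1}$ for $j\leq n$.

Suppose that $\varphi\in B_{n+1}$ has order $l\leq p-2$, and that $D_j(\varphi)\in\gtm^{p-1}$ for $j\leq n$. The lowest term of $\varphi$ is then annihilated by the constant terms of $D_1,\ldots,D_n$. So it is a multiple of the lowest term of $\zeta^l$. Subtracting this multiple of $\zeta^l$ and repeating, we obtain unique scalars $c_{ij}(D)$ such that
\begin{equation}\label{expansionS}
\varphi_i\equiv\sum_{j=0}^{p-2}c_{ij}(D)\,\zeta^j\pmod{\gtm^{p-1}}.
\end{equation}
By Cramer's rule the $c_{ij}$ are regular on $U$, and they are homogeneous. By Lemma \ref{hypersurfaces}, the complement of $U$ has codimension at least $2$. Therefore $c_{ij}\in\FF[L]$.

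Define $\chi$ by $g(\omega)=\chi(g)^{-1}\omega$. Replacing $D$ by $gD$ replaces $\varphi_i$ by $g(\varphi_i)$ and $\zeta$ by $\chi(g)g(\zeta)$. So $c_{ij}$ has character $\chi^{-j}$.

\subsubsection{}
\begin{thm}
The algebra $\cA(S_{n+1}^{(1)})$ is freely generated by the $c_{ij}$, for $1\leq i\leq n$ and $0\leq j\leq p-2$.
\end{thm}

\begin{proof}
At $D=e$, all $\varphi_i$ and $c_{ij}$ vanish, and $\zeta$ is a non-zero multiple of $z$. Differentiate \eqref{relationS} and \eqref{expansionS} at $e$. By \eqref{differential} and \eqref{topS}, we get $d_ec_{ij}(y_{kl})\neq0$ exactly when $(i,j)=(k,l)$. Lemma \ref{slice}(3) and Proposition \ref{criterion} give the result.
\end{proof}

\subsection{Type $H$}

\subsubsection{}
Take $n=r$ and $v=0$ in \ref{poisson}. Then $L=H_{2r}^{(2)}$ is the image in $P/\FF$ of the span of the monomials other than $x^\tau\xi^\tau$. We represent its elements by functions in $\gtm$. An element $g\in G$ acts by
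\begin{equation}\label{action}
g\cdot f=\chi(g)\,\Phi_g(f),
\end{equation}
where $\Phi_g$ is an automorphism of the associative algebra $P$, and $\chi$ generates the character group of $G$.

Let $f\in L$. The derivations $\{f_i,\cdot\}$ commute, so each $\{f,f_i\}$ is a constant. For $j\geq2$ it follows that $\{f_j,f_i\}=(\ad f)^{p^{j-1}}(f_i)=0$. Thus the $f_i$ commute in $P$.

Let $U$ be the open $G$-stable cone on which $f_1,\ldots,f_n$ are independent. It contains $e$. By Lemma \ref{poisson}, there are unique regular functions $c_a$ on $U$ with
\begin{equation}\label{relation}
f_{n+1}=\sum_ac_a(f)\,f_1^{a_1}\cdots f_n^{a_n}.
\end{equation}
Up to sign and indexing, these are functions introduced by Skryabin \cite{Sk2}. They are homogeneous, and \eqref{action} shows that $c_a$ has character $\chi^{1-|a|}$.

\subsubsection{}
\begin{thm}
The $c_a$ are polynomial functions. Those with $a\neq0,\tau$ freely generate $\cA(H_{2r}^{(2)})$.
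\end{thm}

\begin{proof}
We have $P=\FF+\gtm^2+\sum\FF e_i+\sum\FF x_i$, and $\{e,x_i\}=x_1^{p-1}\cdots x_{i-1}^{p-1}$. The algebra $\Lie(G)$ contains $\ad\gtm^2$. It also contains the derivation $x_i^{p-1}\d/\d\xi_i$, which sends $e$ to $x_1^{p-1}\cdots x_i^{p-1}$. Hence $\Lie(G)e$ contains the images of $\{e,P\}$ and of $x^\tau$. By \eqref{top}, $L=\Lie(G)e+N$, where $N$ is spanned by the $x^\tau\xi^a$ with $a\neq0,\tau$.

Give $x_i$ and $\xi_i$ the weights $p^{i-1}$ and $-p^{i-1}$. Then $e+N$ is a slice. The cocharacter which rescales all the $\xi_i$ shows that (A) holds. By Lemma \ref{hypersurfaces}, the $c_a$ extend to $L$.

All $c_a$ vanish at $e$. Differentiating \eqref{relation} there gives
\begin{equation}\label{dc}
(\ad e)^{p^n-1}(y)=\sum_ad_ec_a(y)\,e^a
\end{equation}
modulo constants. By \eqref{top}, for $a,b\neq0,\tau$ we have $d_ec_a(x^\tau\xi^b)\neq0$ exactly when $a=b$. We conclude by Lemma \ref{slice}(3) and Proposition \ref{criterion}.
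\end{proof}

\subsection{Type $K$}

\subsubsection{}\label{modelK}
We realise the contact algebra inside a Poisson algebra with one more variable. Take $n=r+1$ and $v=(1,0,\ldots,0)$ in \ref{poisson}, so that $\xi_1^p=1$. The total degree in the $\xi_i$ gives a grading $P=\bigoplus_{j\in\ZZ/p\ZZ}P_j$. The algebra $P_0$ is a truncated polynomial ring in the $2r+1$ variables $x_1,\ldots,x_n$ and $\eta_i=\xi_i/\xi_1$, $i\geq2$. It carries the contact form
\[
\omega=dx_1+\eta_2\,dx_2+\cdots+\eta_n\,dx_n .
\]
The space $K=P_1=\xi_1P_0$ is a Lie subalgebra of $P$. For $f\in K$, the derivation $\{f,\cdot\}$ of $P_0$ is the contact vector field on which $\omega$ takes the value $f/\xi_1$. This identifies $K$ with $K_{2r+1}$. The subalgebra $K_{\geq0}$ has a complement with basis $\xi_1,\ldots,\xi_n,\ x_2\xi_1,\ldots,x_n\xi_1$.

The simple algebra $L=K^{(1)}$ has codimension $\varepsilon$ in $K$ \cite[Section 4.2]{St}. Note that $\varepsilon=1$ exactly when $|\tau|\equiv1\pmod p$. A Poisson bracket is a sum of partial derivatives, so it does not involve the monomial $x^\tau\xi^\tau$. Hence $L$ is spanned by the monomials of $K$ other than $x^\tau\xi^\tau$. Put
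\[
I=\{a\ :\ |a|\equiv1\!\!\pmod p,\ a\neq\tau\},\qquad |I|=p^r-\varepsilon .
\]

Let $g\in G$ be given by an automorphism $\phi$ of $P_0$, with $\phi(\omega)=\mu^{-1}\omega$. Then $g(\xi_1h)=\xi_1\mu\,\phi(h)$ for $h\in P_0$, and $\chi(g)=o(\mu)$ generates the character group. Since $\mu^p=\chi(g)^p$, the map $\phi$ extends to an algebra automorphism $\Phi_g$ of $P$ with $\Phi_g(\xi_1)=\chi(g)^{-1}\mu\xi_1$. So formula \eqref{action} holds here as well.

\subsubsection{}\label{sliceK}
For $f\in L$ put
\[
u_i(f)=o(f_i)\qquad(1\leq i\leq n).
\]
By \eqref{action}, $u_i$ is a semi-invariant of character $\chi$, and it has degree $p^{i-1}$. We have $u_1(e)=1$, and $u_i(e)=0$ for $i\geq2$.

\begin{lemma}
Let $N$ be spanned by the $\{e,x_j\xi_1\}$ for $2\leq j\leq n$ and the $x^\tau\xi^a$ for $a\in I$. Then $e+N$ is a slice in $L$ satisfying {\rm(B)}, with $\delta=u_1$ and $k=1$.
\end{lemma}

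\begin{proof}
Modulo $K_{\geq0}$, the element $e_i$ is a non-zero multiple of $\xi_i$. Hence
\[
K=K_{\geq0}+\sum_i\FF e_i+\sum_{j\geq2}\FF x_j\xi_1 .
\]
Since the $e_i$ commute with $e$, we get $\{e,K\}\subseteq\Lie(G)e+N$. The component of degree $1$ in \eqref{top} now gives $L=\Lie(G)e+N$.

Let $\lambda$ act on $P_0$ with weight $p^{i-1}$ on $x_i$ and $1-p^{i-1}$ on $\eta_i$. Then $\omega$ has weight $1$, so $\lambda$ is a cocharacter of $G$. If $h\in P_0$ has weight $w$, then $\xi_1h\in K$ has weight $w-1$. Thus $e$ has weight $-1$, and $\{e,x_j\xi_1\}$ has weight $p^{j-1}-2\geq0$. Finally $x^\tau\xi^a=\xi_1x^\tau\eta_2^{a_2}\cdots\eta_n^{a_n}$ has weight
\[
p^n-2-\sum_{i\geq2}a_i(p^{i-1}-1)\geq p-2 .\qedhere
\]
\end{proof}

\subsubsection{}\label{functionsK}
Let $U\subseteq L$ be the open $G$-stable cone on which $f_1,\ldots,f_n$ are independent in $P$. All the $f_i$ commute in $K$. So Lemma \ref{poisson} gives a relation \eqref{relation} for $f\in U$, in which only indices with $|a|\equiv1\pmod p$ occur. The coefficient $c_a$ is regular on $U$. It has degree $p^n-\sum a_ip^{i-1}$ and character $\chi^{1-|a|}$.

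Let $e'\in W_n\subseteq L$ be the derivation obtained from $e$ by interchanging the indices $1$ and $2$. Then $u_1(e')=0$. The statements of \ref{embedding} hold for every $v$, so they apply to $e'$ after the same interchange. In particular $e,e'\in U$.

\begin{lemma}
The $c_a$ are polynomial functions on $L$. The differentials of $u_1,\ldots,u_n$ and of the $c_a$, $a\in I$, are linearly independent at $e$ and at $e'$. If $u_1$ is omitted, the differentials at $e$ are linearly independent on $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{hypersurfaces}, the only possible component of codimension $1$ of $L\setminus U$ is the hyperplane $\{u_1=0\}$. This hyperplane contains $e'\in U$. Hence $L\setminus U$ has codimension at least $2$, and the $c_a$ extend to $L$.

All $c_a$ vanish at $e$, and differentiating \eqref{relation} gives \eqref{dc}, now as an equality in $K$. By \ref{embedding}, each $d_ec_a$ vanishes on $\{e,K\}$. For $a,b\in I$ we have $d_ec_a(x^\tau\xi^b)\neq0$ exactly when $a=b$. Moreover \eqref{differential} gives, for $1\leq i,j\leq n$,
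\[
d_eu_i(\{e,x_j\xi_1\})=o(\{e_i,x_j\xi_1\})=o(e_i(x_j)),
\]
which is non-zero exactly when $i=j$. The matrix of the differentials on these vectors is therefore block triangular, with invertible diagonal matrices as diagonal blocks. This proves both assertions at $e$. The computation at $e'$ is the same, up to the interchange of indices.
\end{proof}

\subsubsection{}\label{theoremK}
\begin{thm}
The algebra $\cA(K_{2r+1}^{(1)})$ is freely generated by $u_1,\ldots,u_{r+1}$ and the $c_a$, $a\in I$.
\end{thm}

\begin{proof}
By Lemmas \ref{functionsK} and \ref{slice}(3), the restrictions of $u_2,\ldots,u_n$ and the $c_a$ freely generate the ring of functions on the slice. At $e'$, the differentials of these functions are linearly independent on the hyperplane $\{u_1=0\}$. So the functions are algebraically independent on that hyperplane, and Proposition \ref{criterion} applies.
\end{proof}

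\subsubsection{}\label{infinitesimal}
Let $\FF[L]^L$ be the ring of functions annihilated by the adjoint action of $L$, and $\FF[L]^p$ the ring of $p$-th powers. We use the following case of \cite[Theorem 5.4]{Sk3}. Let $m$ be the least dimension of the centraliser of an element of $L$. If $m$ elements of $\FF[L]^L$ have linearly independent differentials outside a closed set of codimension at least $2$, then they generate $\FF[L]^L$ over $\FF[L]^p$.

\begin{cor}
For $L=K_{2r+1}^{(1)}$, the ring $\FF[L]^L$ is generated over $\FF[L]^p$ by the $c_a$, $a\in I$.
\end{cor}

\begin{proof}
Let $h\in L$ and $f\in U$. By \eqref{differential}, the derivative of $f_i$ in the direction $\{h,f\}$ is $\{h,f_i\}$. Differentiate \eqref{relation} in this direction, and compare with the result of applying the derivation $\{h,\cdot\}$ to \eqref{relation}. We obtain $d_fc_a(\{h,f\})=0$, so $c_a\in\FF[L]^L$.

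The locus where the $dc_a$, $a\in I$, are dependent is a closed $G$-stable cone containing neither $e$ nor $e'$. As in \ref{functionsK}, it has codimension at least $2$. Outside this locus $[L,f]$ has codimension at least $|I|$, so $m\geq|I|$.

Now take $f=\sum\alpha_i(1+x_i)\xi_i$, with the $\alpha_i$ linearly independent over $\FF_p$. The elements $(1+x)^b\xi^a$ form a basis of $P$ of eigenvectors of $\ad f$, with eigenvalues $\sum\alpha_i(b_i-a_i)$. So the centraliser of $f$ in $L$ is spanned by the $(1+x)^a\xi^a$ with $a\in I$. Hence $m=|I|$, and the quoted theorem applies.
\end{proof}

\subsection{The Melikyan algebra}

\subsubsection{}\label{modelM}
Let $p=5$ and $L=\cM$. By definition \cite[Section 4.3]{St}, $L=W_2\oplus B_2\oplus\widetilde W_2$, where $\widetilde W_2$ is a second copy of $W_2$. The bracket extends that of $W_2$. For $D,E\in W_2$ and $f,g\in B_2$ it is given by
\begin{gather*}
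[D,f]=D(f)-2\div(D)f,\qquad [D,\widetilde E]=\widetilde{[D,E]}+2\div(D)\widetilde E,\\
[\widetilde D,\widetilde E]=D(x_1)E(x_2)-D(x_2)E(x_1),\qquad [f,\widetilde E]=fE,\\
[f,g]=2(f\d_1g-g\d_1f)\,\widetilde\d_2-2(f\d_2g-g\d_2f)\,\widetilde\d_1 .
\end{gather*}
In the standard grading, $x^a\d_i$, $x^a$ and $x^a\widetilde\d_i$ have degrees $3|a|-3$, $3|a|-2$ and $3|a|-1$. The degrees run from $-3$ to $23$, and the three summands of $L$ have degrees $0,1,2$ modulo $3$.

Let $\rho$ be the cocharacter of $G$ defined by this grading. The character $\chi$ of $G$ on the line $L_{\geq-2}/L_{\geq-1}$ is the determinant on $\GL(L_{-1})$. So it generates the character group, and $\chi(\rho(t))=t^{-2}$.

The algebra $L$ has a non-degenerate symmetric invariant bilinear form \cite{P2}; see also \cite[Section 2]{Ma}. Since $L$ is simple, the form is unique up to a scalar, so $G$ multiplies it by a character. By non-degeneracy it pairs $L_i$ with $L_{20-i}$. Thus
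\begin{equation}\label{form}
(gf,gf')=\chi(g)^{-10}(f,f')\qquad(g\in G,\ f,f'\in L).
\end{equation}

\subsubsection{}\label{sliceM}
Let $e=\d_1+x_1^4\d_2\in W_2$. For $f\in L$, let $\delta(f)$ be the determinant of the images of $f$ and $f^{[5]}$ in the plane $L/L_{\geq-2}$, normalised by $\delta(e)=1$. It is a semi-invariant of degree $6$ and character $\chi^3$.

\begin{lemma}
There is a slice $\cS=e+N$ satisfying {\rm(B)} with $k=3$, such that $\FF[\cS]$ is freely generated by linear coordinates of slice degrees $20,22,23,24,26$.
\end{lemma}

\begin{proof}
The five elements $e_1,e_2,1,\widetilde e_1,\widetilde e_2$ form a basis of $L$ over $B_2$, and they span $L$ modulo $L_{\geq0}$. Since $\div e=0$, they commute with $e$, and $\ad e$ acts on the coefficients in this basis. Hence $\Lie(G)e=[L,e]$. By \eqref{jordan}, this space has a complement $N$ with basis
\[
x^\tau e_1,\quad x^\tau e_2,\quad x^\tau,\quad x^\tau\widetilde e_1,\quad x^\tau\widetilde e_2 .
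\]
Give $x_1,x_2$ the weights $1,5$, as is also done in \cite{Ma}. Use the resulting weights on $W_2$, shift them by $-2$ on $B_2$, and shift them by $+2$ on $\widetilde W_2$. The formulas of \ref{modelM} show that this is a grading of $L$, so it defines a cocharacter $\lambda$, with $\langle\chi,\lambda\rangle=-2$. The element $e$ has weight $-1$, and the five vectors above have weights $23,19,22,25,21$. This gives the slice degrees. Finally, take for $\sigma$ the value of $\rho$ at a primitive cube root of unity.
\end{proof}

\subsubsection{}\label{cartanM}
We shall compute on two Cartan subalgebras. For $s\in\{0,1\}$ put $z_i=s+x_i$ and
\[
T_i=z_i\d_i,\qquad Z=z_1^2z_2^2,\qquad Y_i=z_1^3z_2^3\,z_i\widetilde\d_i\qquad(i=1,2).
\]
The $T_i$ span a torus $\gtt_s$, with $T_i^{[5]}=T_i$. The elements $z^a\d_i$, $z^a$, $z^a\widetilde\d_i$ form a basis of weight vectors. Each of the $25$ weights $\alpha$ with $\alpha(T_1),\alpha(T_2)\in\FF_5$ occurs five times. The zero weight space $\gth_s$ has basis $T_1,T_2,Z,Y_1,Y_2$. We write its elements as
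\[
h=t+wZ+y,\qquad t\in\gtt_s,\quad w\in\FF,\quad y\in\FF Y_1+\FF Y_2 .
\]
The algebra $\gth_0$ is abelian and lies in $L_{\geq0}$. In $\gth_1$ we have $[Y_1,Y_2]=Z$ and $[Z,Y_i]=T_i$. So $\gth_1$ is nilpotent of class $3$, with centre $\gtt_1$. Moreover $L=L_{\geq0}\oplus\gth_1$.

We claim that
\begin{equation}\label{powerM}
h^{[5]}=t^{[5]}.
\end{equation}
Brackets of length $5$ vanish in $\gth_s$. By Jacobson's formula it is enough to show that $Z^{[5]}=Y_i^{[5]}=0$. For $s=0$, these elements have degrees $50$ and $100$, so they vanish. For $s=1$ they centralise $\gth_1$, and so lie in $\gtt_1$. Their degrees are non-zero modulo $3$, so again they vanish.

Call $t\in\gtt_s$ \emph{regular} if no non-zero weight vanishes on it. In that case $t$ and $t^{[5]}$ span $\gtt_s$. If $t\in\gtt_1$ is regular, then $\delta(t)\neq0$, and $[L_{\geq0},t]+\gth_1=[L,t]+\gth_1=L$. Hence the action map
\[
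\pi:G\times\gth_1\longrightarrow L
\]
is smooth at $(1,t)$.

\subsubsection{}\label{psiM}
\begin{lemma}
There are invariants $\psi_1,\psi_2\in\FF[L]^G$, homogeneous of degrees $24$ and $20$, such that for all $h\in\gth_0\cup\gth_1$,
\[
\prod_\alpha\big(X-\alpha(t)\big)=X^{25}+\psi_2(h)X^5+\psi_1(h)X .
\]
\end{lemma}

\begin{proof}
The weights form an $\FF_5$-vector space, so the product has the indicated shape, with coefficients polynomial in $t$. By \eqref{powerM}, its fifth power is the characteristic polynomial of $\ad h$. Since $\pi$ is dominant, the characteristic polynomial of any $\ad f$ is
\[
X^{125}+\Psi_2(f)X^{25}+\Psi_1(f)X^5,
\]
with homogeneous invariants $\Psi_i$. The functions $\Psi_i\circ\pi$ are fifth powers, so their differentials vanish. As $\pi$ is smooth on a non-empty open set, $d\Psi_i=0$. Hence $\Psi_i=\psi_i^5$ for some $\psi_i\in\FF[L]$, and these functions have the required properties.
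\end{proof}

\subsubsection{}\label{square}
Define functions of $f\in L$ by
\[
q_0=\tfrac12(f,f),\qquad q_1=(f,f^{[5]}),\qquad Q=(f,f^{[5]^2})+\psi_2q_1+\psi_1q_0 .
\]
They are homogeneous of degrees $2$, $6$ and $26$. By \eqref{form} they have character $\chi^{-10}$.

The form is non-degenerate on the zero weight space $\gth_s$. Looking at degrees modulo $3$, we see that $\gtt_s$ and $\FF Y_1+\FF Y_2$ are isotropic, dual to each other, and orthogonal to $Z$. In particular $\kappa=\frac12(Z,Z)\neq0$. The coordinates of $t$ are roots of the polynomial in Lemma \ref{psiM}, so $t^{[5]^2}+\psi_2t^{[5]}+\psi_1t=0$. Together with \eqref{powerM}, this gives on $\gth_s$
\begin{equation}\label{values}
q_0=(y,t)+\kappa w^2,\qquad q_1=(y,t^{[5]}),\qquad Q=\kappa\,\psi_1w^2 .
\end{equation}

\begin{lemma}
The function $Q$ is the square of a semi-invariant $R$, of degree $13$ and character $\chi^{-5}$. The restrictions of $\psi_1,\psi_2,q_0,q_1,R$ freely generate $\FF[\cS]$.
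\end{lemma}

\begin{proof}
By Lemma \ref{slice}, the restrictions of $\psi_2,q_0,\psi_1,q_1$ are non-zero, of slice degrees $20,22,24,26$. A product of two or more coordinates on $\cS$ has slice degree at least $40$. So these restrictions are non-zero multiples of four of the five coordinates. Similarly $Q|_\cS$ is non-zero of slice degree $46$, so it is a quadratic form in the coordinates.

Let $t\in\gtt_1$ be regular, so that $\psi_1(t)\neq0$. By \eqref{values}, near $(1,t)$ the function $Q\circ\pi$ is a unit times $w^2$. The inverse image of a reduced scheme under a smooth morphism is reduced. Hence the scheme $\{Q=0\}$ is not reduced at $t$. So there is an irreducible polynomial $R$ such that $R(t)=0$ and $R^2$ divides $Q$. Being a factor of $Q$, it is a homogeneous semi-invariant.

Since $\delta(t)\neq0$, Lemma \ref{hypersurfaces} forces $R(e)=0$. Thus $R|_\cS$ is not constant, and its square divides the quadratic form $Q|_\cS$. It follows that $Q|_\cS$ is a scalar multiple of $(R|_\cS)^2$. So $R|_\cS$ has slice degree $23$, and is a multiple of the fifth coordinate.

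The semi-invariant $Q/R^2$ does not vanish at $e$. By Lemma \ref{hypersurfaces}, its cube is a scalar multiple of $\delta^j$ for some $j\geq0$. Now $\delta$ vanishes on $\gth_0$, whereas $Q$ does not, by \eqref{values}. Hence $j=0$, and we can rescale $R$ so that $Q=R^2$.
\end{proof}

\subsubsection{}\label{theoremM}
\begin{thm}
The algebra $\cA(\cM)$ is freely generated by $\delta,\psi_1,\psi_2,q_0,q_1,R$.
\end{thm}

\begin{proof}
By Proposition \ref{criterion} and Lemma \ref{square}, it suffices to show that the last five functions are algebraically independent on $\gth_0\subseteq\{\delta=0\}$. Fix their values, with $\psi_1\neq0$. The values of $\psi_1,\psi_2$ leave finitely many choices for $t$, all regular. By \eqref{values}, $R$ then determines $w$ up to sign. Finally $q_0$ and $q_1$ determine $y$, because $t$ and $t^{[5]}$ span $\gtt_0$. So the map $\gth_0\to\FF^5$ given by the five functions is generically finite, hence dominant.
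\end{proof}

\subsection{The rings of invariants}

\subsubsection{}\label{invariants}
In every type, $\FF[L]^G$ is spanned by the monomials of trivial character in the generators of $\cA(L)$. In types $W$, $S$ and $H$, all non-zero exponents of $\chi$ among the generators have the same sign. So $\FF[L]^G$ is freely generated by the $\psi_i$, the $c_{i0}$, and the $c_a$ with $|a|=1$, respectively. This agrees with \cite{P1,WCL,Wei}. In the two other types both signs occur.

\begin{thm}\leavevmode
\begin{enumerate}
\item For $L=K_{2r+1}^{(1)}$, the ring $\FF[L]^G$ has Krull dimension $p^r+r-\varepsilon$. It is minimally generated by the products
\[
c_a\,u_1^{b_1}\cdots u_{r+1}^{b_{r+1}},\qquad a\in I,\quad b_i\geq0,\quad \textstyle\sum b_i=|a|-1 .
\]
\item For $L=\cM$, the ring $\FF[L]^G$ has Krull dimension $5$. It is minimally generated by the nine functions
\[
\psi_1,\quad\psi_2,\quad\delta^5R^3,\quad\delta^5Rq_0,\quad\delta^5Rq_1,\quad\delta^{10}q_0^iq_1^{3-i}\quad(0\leq i\leq3).
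\]
\item In both cases $\FF[L]^G$ is not a polynomial ring, and there is no torus $\gtt\subseteq L$ for which the restriction map $\FF[L]^G\to\FF[\gtt]$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
In type $K$, each $u_i$ has character $\chi$, and $c_a$ has character $\chi^{1-|a|}$. In an invariant monomial we can therefore distribute the factors $u_i$ among the factors $c_a$, giving $|a|-1$ of them to each $c_a$. So the listed products generate.

For $\cM$, the monomial $\delta^iR^jq_0^kq_1^l$ is invariant exactly when $3i=5j+10(k+l)$. This equation has a solution $i$ exactly when $j\equiv k+l\pmod3$. The monoid of pairs $(j,k+l)$ satisfying this congruence is generated by $(3,0)$, $(1,1)$ and $(0,3)$. This gives the list in (2).

In neither list is an element a product of two non-constant invariant monomials, so both generating sets are minimal. Since exponents of both signs occur, the Krull dimension of $\FF[L]^G$ is one less than that of $\cA(L)$.

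A minimal homogeneous generating set of a positively graded polynomial ring has as many elements as the Krull dimension. For $\cM$ we have $9>5$. In type $K$ we have $|I|>r+1$, so some $a\in I$ has $|a|>p$. This index alone contributes more than $r+1$ generators, so the total exceeds $|I|+r$. Hence neither ring is polynomial.

Finally, tori have dimension at most $r+1$ in $K_{2r+1}^{(1)}$ \cite[Chapter 7]{St}, and at most $2$ in $\cM$ \cite{Sk1}. These bounds are smaller than the Krull dimensions in (1) and (2), so restriction to a torus cannot be injective.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\end{document}
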